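\documentclass{llncs}
\usepackage{amsmath,amssymb,enumerate,a4wide}

\newcommand{\bN}{\mathbb N}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\lex}{\mathrm{lex}}
\newcommand{\llex}{\mathrm{llex}}
\newcommand{\trees}{\mathrm{trees}}
\newcommand{\inc}{\mathsf{inc}}
\newcommand{\dec}{\mathsf{dec}}
\newcommand{\zero}{\mathsf{zero}}
\newcommand{\Pow}{\mathrm{Pow}}

\title{Isomorphism of scattered automatic linear orders:\\
  a short proof for trees, and the case of words}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of Kuske's theorem that isomorphism with a
  fixed scattered linear order is $\Pi^0_1$-hard for regular tree
  languages under a fixed automatic order. It uses only the halting
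  problem for two-counter machines and elementary ordinal arithmetic.
  By an independent argument, we show that isomorphism is undecidable
  already for scattered word automatic linear orders.
\end{abstract}

\section{Introduction}

A structure is automatic if finite automata, working on words or on
trees, recognise its universe and its relations. Such a structure has
a decidable first-order theory~\cite{KhoN95,BluG04}. Isomorphism is
much harder. It is decidable for word automatic
ordinals~\cite{KhoRS05}, but $\Sigma^1_1$-complete for word automatic
structures in general~\cite{KhoNRS07} and even for linear
orders~\cite{KusLL11}.

The linear orders behind the last result contain the rationals.
Kuske~\cite{Kus12} studied those that do not, the scattered ones. His
main theorem shows that their isomorphism problem is undecidable in
the tree automatic case, and he left the word automatic case open. (He
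also proved separate results on automorphisms, which are not our
subject.) We prove the following.
\begin{enumerate}[(1)]
\item Kuske's theorem in its full form, with his order $\le_\trees$:
  for one fixed scattered linear order~$\cL$, it is $\Pi^0_1$-hard to
  tell whether a regular tree language ordered by $\le_\trees$ is
  isomorphic to~$\cL$ (Theorem~\ref{T-trees} and
  Corollary~\ref{C-trees}).
\item For one fixed scattered linear order, already the set of its
  word automatic presentations is $\Pi^0_1$-hard
  (Theorem~\ref{T-words}). To our knowledge, the undecidability of
  isomorphism in this case is new.
\end{enumerate}

The original proof of (1) starts from Krob's theorem that equivalence
of max-plus automata is undecidable~\cite{Kro94}, in a strengthened
form where one automaton is fixed~\cite{DroK}. It builds two further
weighted automata, translates an arbitrary weighted automaton into a
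tree language, and computes the resulting order type exactly. Our
proof needs none of these steps. To every sequence $w$ of counter
instructions we attach an ordinal $\beta_w$ such that
\[
  \omega^{|w|}+\beta_w=\beta_w \iff w\text{ cannot be executed.}
\]
The order $\cL$ lists all the $\beta_w$, separated by copies
of~$\omega^*$, and so depends on no machine. Given a machine, we insert
$\omega^{|w|}$ in front of $\beta_w$ for each path $w$ from the start
to the end of its program. All insertions are absorbed precisely if
the machine does not halt.

Three ingredients come from earlier work. Side branches that represent
powers of~$\omega$, and delimiters between ordinals, are
from~\cite{Kus12}. Detecting a faulty counter computation by sums of
weights $-1,0,1$ is the idea of the proof of Krob's theorem by Almagor,
Boker, and Kupferman~\cite{AlmBK11} (see also~\cite{DroK}; such an
argument is attributed to Colcombet as well). What we add is to let
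absorption do the comparison.

For (2), we follow~\cite{KusLL11,Kus12} in representing values of
polynomials by finite intervals. The new step is to express $f\neq0$
as the solvability of a linear congruence, whose solutions are shifts
of a $\bZ$-indexed sum. (For the general role of such shifts in
scattered orders, see~\cite{CleC22}.) The proof of (1) is complete at
the end of Section~\ref{S-trees} and does not use~(2).

\section{Preliminaries}

\subsection{Tree and word automatic structures}

We use the conventions of~\cite{Kus12}. A \emph{tree} over an alphabet
$\Sigma$ is a $\Sigma$-labelled finite prefix-closed subset of
$\{0,1\}^*$ that contains $v0$ whenever it contains~$v1$. \emph{Words}
are the trees with all nodes in~$0^*$. A linear order $(L;\le)$ on
trees is \emph{tree automatic} if finite tree automata accept $L$ and
the relation~$\le$, where a pair of trees is read as their padded
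superposition. These automata form a \emph{presentation}. If $L$
consists of words, we speak of \emph{word automatic} orders and
presentations. Regular languages are always given by automata.

Every nonempty tree can be written uniquely as
\[
  [u;t_1,\dots,t_n]\qquad\text{with }u\in\Sigma^{n+1},
\]
where $u$ labels the \emph{main branch} $\varepsilon,0,\dots,0^n$ and
the possibly empty \emph{side tree} $t_j$ is the subtree
at~$0^{j-1}1$. For sets $A_j$ of trees, $[u;A_1,\dots,A_n]$ is the set
of all these trees with $t_j\in A_j$.

\subsection{Linear orders}

We write $\omega$, $\omega^*$, $\zeta$, and $\underline n$ for the
order types of $\bN$, of $-\bN$, of $\bZ$, and of an $n$-element
chain. A linear order is \emph{scattered} if the rationals do not embed
into it. Ordinals, $\omega^*$, and $\zeta$ are scattered, and so is any
sum of scattered orders along a scattered index order.

Let $\Sigma$ be linearly ordered. The order $\le_\llex$ compares words
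first by length and then lexicographically. Kuske's order $\le_\trees$
has the empty tree as its least element, and
$[u;\bar s]<_\trees[v;\bar t\,]$ holds if $u<_\llex v$, or if $u=v$ and
$s_j<_\trees t_j$ for the first $j$ with $s_j\neq t_j$. This order is
automatic: an automaton guesses the node where the recursion ends,
checks the equalities required on the way, and compares the two main
branches starting there. Sets of trees will always be ordered
by~$\le_\trees$. Thus $[u;A_1,\dots,A_n]$ is a lexicographic product,
and
\begin{equation}\label{eq:product}
  A_j\cong\omega^{d_j}\text{ with }d_j\in\bN\text{ for all }j
  \quad\Longrightarrow\quad
  [u;A_1,\dots,A_n]\cong\omega^{d_1+\dots+d_n}\,.
\end{equation}

We need three elementary facts.

\begin{lemma}\label{L-ordinals}
  Let $n\in\bN$.
  \begin{enumerate}[(i)]
  \item An ordinal $\beta$ satisfies $\omega^n+\beta=\beta$ if and
    only if $\beta\ge\omega^{n+1}$.
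  \item If $\omega^n$ is a union of finitely many subsets, then one of
    them has type~$\omega^n$.
  \item If $\sum_{k\in\omega}(\omega^*+\alpha_k)\cong
    \sum_{k\in\omega}(\omega^*+\alpha'_k)$ for infinite ordinals
    $\alpha_k,\alpha'_k$, then $\alpha_k=\alpha'_k$ for all~$k$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (i) If $\omega^n+\beta=\beta$, then $\omega^n\cdot k\le\beta$ for all
  $k\in\bN$. The converse follows from
  $\omega^n+\omega^{n+1}=\omega^{n+1}$.

  (ii) The case $n=0$ is trivial. Split $\omega^{n+1}$ into $\omega$
  consecutive copies of~$\omega^n$. By induction, each copy meets one
  of the subsets in type~$\omega^n$, and some subset is chosen
  infinitely often.

  (iii) Two points lie in the same summand $\omega^*+\alpha_k$ exactly
  if the interval between them is well-ordered. So an isomorphism maps
  the $k$th summand onto the $k$th summand. Being infinite, $\alpha_k$
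  is the largest ordinal that embeds into $\omega^*+\alpha_k$.\qed
\end{proof}

\section{Isomorphisms of linear orders on trees}\label{S-trees}

\subsection{Counter machines}

Let $\Gamma=\{\inc_\nu,\dec_\nu,\zero_\nu\mid\nu=1,2\}$. These letters
increment, decrement, and test counter~$\nu$. A word over $\Gamma$ is
\emph{executable} if, starting with both counters at~$0$, every
$\dec_\nu$ finds counter $\nu$ positive and every $\zero_\nu$ finds it
equal to~$0$.

The program of a two-counter machine is a finite graph with edge labels
from~$\Gamma$. The paths from its initial state to its (different)
halting state spell a regular language $R\subseteq\Gamma^+$. The
machine halts from empty counters if and only if $R$ contains an
executable word. This halting problem is
$\Sigma^0_1$-complete~\cite{Min67}. Hence
\begin{equation}\label{eq:minsky}
  \text{the set of regular $R\subseteq\Gamma^+$ that contain no
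    executable word is $\Pi^0_1$-hard.}
\end{equation}

Let $\Delta_\nu(\gamma)\in\{-1,0,1\}$ be the change that the letter
$\gamma$ makes to counter~$\nu$. For
$w=\gamma_1\dots\gamma_n\in\Gamma^+$ and $1\le i,j\le n$, put
\[
  d_{ij}=
  \begin{cases}
    1+\Delta_\nu(\gamma_j) & \text{if }j\le i\text{ and }\gamma_i=\zero_\nu\\
    1-\Delta_\nu(\gamma_j) & \text{if }j\le i\text{ and }\gamma_i=\dec_\nu\\
    1 & \text{otherwise}
  \end{cases}
  \qquad\text{and}\qquad d_i=\sum_{j=1}^n d_{ij}\,.
\]
Note that $d_{ij}\in\{0,1,2\}$ and $d_i\ge d_{ii}\ge1$.

\begin{lemma}\label{L-executable}
  The word $w$ is executable if and only if $d_i\le n$ for all~$i$.
\end{lemma}

\begin{proof}
  Suppose $\gamma_1\dots\gamma_{i-1}$ is executable and leaves the
  value $v\ge0$ in counter~$\nu$. For $\gamma_i=\zero_\nu$, $\dec_\nu$,
  $\inc_\nu$, the number $d_i-n$ equals $v$, $1-v$, $0$, respectively.
  So $\gamma_i$ can be executed next exactly if $d_i\le n$. The claim
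  follows by induction on~$i$.\qed
\end{proof}

\subsection{Isomorphism}

Fix a linear order on $\Sigma=\Gamma\uplus\{a,b,c\}$ with $a<b<c$. The
regular sets
\[
  S_0=\{a\},\qquad S_1=[aa;a^+],\qquad S_2=[aaa;a^+,a^+]
\]
satisfy $S_d\cong\omega^d$. Let $t_0=aaa$ and $t_{k+1}=[aa;t_k]$. Then
$t_1<_\trees t_0$, and $t_{k+1}<_\trees t_k$ follows by induction. So
the regular set $D=\{t_k\mid k\in\bN\}$ has type~$\omega^*$.

For $w\in\Gamma^+$ of length $n$ and $1\le i\le n$, we define the
following sets. The last two order types are given
by~\eqref{eq:product}.
\begin{align*}
  D_w&=[wa;D,S_0,\dots,S_0]\cong\omega^*\\
  E_w&=[wb;S_1,\dots,S_1]\cong\omega^n\\
  T_{w,i}&=[wc;S_{d_{i1}},\dots,S_{d_{in}}]\cong\omega^{d_i}
\end{align*}
The set $T_w=T_{w,1}\cup\dots\cup T_{w,n}$ is a finite union of
infinite well-ordered sets. Hence its order type is an infinite
ordinal~$\beta_w$.

\begin{lemma}\label{L-absorb}
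  We have $\omega^n+\beta_w=\beta_w$ if and only if $w$ is not
  executable.
\end{lemma}

\begin{proof}
  By Lemma~\ref{L-ordinals}(i), the equation says that
  $\beta_w\ge\omega^{n+1}$. By Lemma~\ref{L-ordinals}(ii), this holds
  exactly if some $T_{w,i}$ has type at least $\omega^{n+1}$, that is,
  if $d_i>n$ for some~$i$. Now apply Lemma~\ref{L-executable}.\qed
\end{proof}

\begin{theorem}[Kuske~\cite{Kus12}]\label{T-trees}
  For the scattered linear order
  $\cL=\sum_{w\in(\Gamma^+;\le_\llex)}(\omega^*+\beta_w)$, it is
  $\Pi^0_1$-hard to decide whether a regular tree language $L$
  satisfies $(L;\le_\trees)\cong\cL$.
\end{theorem}

\begin{proof}
  Given a regular language $R\subseteq\Gamma^+$, let
  \[
    L_R=\bigcup_{w\in\Gamma^+}(D_w\cup T_w)\ \cup\ \bigcup_{w\in R}E_w\,.
  \]
  This set is effectively regular. For the sets $D_w$ and $E_w$, an
  automaton tests the main branch and each side tree for membership in
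  a given regular set. For the sets $T_w$, it guesses the position $i$
  and the letter~$\gamma_i$, and tests that the $j$th side tree lies
  in~$S_{d_{ij}}$. This is possible because $d_{ij}$ depends only on
  $\gamma_i$, on $\gamma_j$, and on whether $j\le i$.

  Main branches are compared first, and
  $wa<_\llex wb<_\llex wc<_\llex w'a$ whenever $w<_\llex w'$. Therefore
  \[
    (L_R;\le_\trees)\cong\sum_{w\in(\Gamma^+;\le_\llex)}(\omega^*+\beta'_w)
    \quad\text{with}\quad
    \beta'_w=
    \begin{cases}
      \omega^{|w|}+\beta_w & \text{if }w\in R\\
      \beta_w & \text{otherwise.}
    \end{cases}
  \]
  The index order has type~$\omega$. By Lemma~\ref{L-ordinals}(iii),
  this sum is isomorphic to $\cL$ if and only if $\beta'_w=\beta_w$ for
  all~$w$. By Lemma~\ref{L-absorb}, this means that $R$ contains no
  executable word. The theorem follows from~\eqref{eq:minsky}.\qed
\end{proof}

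All the orders $(L_R;\le_\trees)$ are scattered and effectively tree
automatic, and $L_\emptyset$ has type~$\cL$. So the same reduction
gives the following.

\begin{corollary}\label{C-trees}
  The set of tree automatic presentations of $\cL$ is $\Pi^0_1$-hard.
  So is every set of pairs of tree automatic presentations that agrees
  with isomorphism on the presentations of scattered linear orders.
\end{corollary}

\section{Isomorphisms of linear orders on words}

Scattered word automatic orders have finite rank~\cite{KhoRS05}, so
unbounded powers of $\omega$ are no longer available. We replace
absorption by shifting.

\subsection{Shifts}

For integers $M,C\ge1$ and $h,f,g\in\bZ$, let
\[
  \cO_{M,C}(h)=\sum_{j\in\bZ}\left(\underline{(jM+h)^2+C}+\zeta\right)
  \qquad\text{and}\qquad
  \cP_{M,C}(f,g)=\sum_{i\in\bZ}\cO_{M,C}(if+g)\,.
\]
Shifting $j$ shows that the type of $\cO_{M,C}(h)$ depends only on $h$
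modulo~$M$. Call a maximal finite interval of a linear order a
\emph{block}. In any sum $\sum_u(\underline{n_u}+\zeta)$ with all
$n_u\ge1$, the blocks are exactly the displayed copies
of~$\underline{n_u}$.

\begin{lemma}\label{L-shift}
  Let $M\ge2$ be a power of two and $|f|<M$. Then
  $\cP_{M,C}(f,M/2)\cong\cP_{M,C}(f,0)$ if and only if $f\neq0$.
\end{lemma}

\begin{proof}
  If $f\neq0$, then $\gcd(f,M)$ is a proper divisor of $M$ and so
  divides~$M/2$. Choose $s$ with $sf\equiv M/2\pmod M$. Then
  $\cO_{M,C}(if+M/2)\cong\cO_{M,C}((i+s)f)$ for all~$i$, so shifting
  $i$ by $s$ gives an isomorphism. If $f=0$, then $\cP_{M,C}(f,0)$ has
  a block of size~$C$, while all blocks of $\cP_{M,C}(f,M/2)$ are
  larger.\qed
\end{proof}

\subsection{Counting functions}

\emph{Definable} means first-order definable in $(\bZ;+,<,\Pow)$, where
$\Pow$ is the set of powers of two. Binary notation makes this
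structure word automatic, and definable relations of a word automatic
structure are effectively automatic~\cite{KhoN95,BluG04}. So a formula
defining a set of integer tuples yields a word automatic presentation
of this set under the lexicographic order~$\le_\lex$.

Let $I$ be a definable set of tuples. A function $\lambda:I\to\bN$ is a
\emph{counting function} if $\lambda(u)=|\{\bar z\mid(u,\bar z)\in X\}|$
for some definable $X\subseteq I\times\bZ^\ell$ with $\ell\ge1$. Every
definable function $I\to\bN$ is a counting function. Counting functions
are effectively closed under sums (disjoint union), products (Cartesian
product), and definable case distinctions. Moreover, the definable set
\begin{equation}\label{eq:present}
  \{(u,0,\bar z)\mid(u,\bar z)\in X\}\cup
  \{(u,1,z,0,\dots,0)\mid u\in I,\ z\in\bZ\}\,,
\end{equation}
ordered lexicographically, has type
$\sum_{u\in(I;\le_\lex)}(\underline{\lambda(u)}+\zeta)$.

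Negative coefficients can be offset by a dominating term, a familiar
device for rational series (cf.~\cite{SalS78}). Let $\|G\|$ be the sum
of the absolute values of the coefficients of an integer
polynomial~$G$.

\begin{lemma}\label{L-counting}
  Let $B,y_1,\dots,y_p:I\to\bN$ be definable with $B\ge1$ and
  $y_1,\dots,y_p\le B$. If $G$ has degree at most $n$ and
  $\|G\|\le A\in\bN$, then $AB^n+G(\bar y)$ is a counting function.
\end{lemma}

\begin{proof}
  A monomial $\mu$ in $\bar y$ of degree at most $n$ counts the points
  of a definable box in the cube $\{0,\dots,B-1\}^n$: the side lengths
  are the factors of~$\mu$, padded with ones. So $\mu$ and $B^n-\mu$
  are counting functions. Finally, $AB^n+G(\bar y)$ is a sum of $A$
  terms of the forms $B^n+\mu$, $B^n-\mu$, and~$B^n$.\qed
\end{proof}

\subsection{Isomorphism}

By the Davis--Putnam--Robinson--Matiyasevich theorem, every recursively
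enumerable set is Diophantine~\cite{Mat93}. So we can fix
$F\in\bZ[x_0,\dots,x_k]$ such that
\[
  P=\{m\in\bN\mid F(m,x_1,\dots,x_k)\neq0
      \text{ for all }x_1,\dots,x_k\in\bN\}
\]
is $\Pi^0_1$-complete. Let $d=\deg F+1$ and $A=d\|F\|+d+1$. For
$\bar x\in\bN^{k+1}$, let $B$ be the least power of two greater than
$\|F\|+x_0+\dots+x_k$, and put $M=B^d$ and $C=2A^2M^4$. Then $B$ is a
definable function of~$\bar x$, $B\ge2$, and
$|F(\bar x)|\le\|F\|B^{d-1}<M$. Define the scattered linear order
\[
  \cK=\sum_{\bar x\in(\bN^{k+1};\le_\lex)}\cP_{M,C}(F(\bar x),0)\,.
\]
For $m\in\bN$, let $\cK_m$ be the scattered order obtained by replacing
each summand with $x_0=m$ by $\cP_{M,C}(F(\bar x),M/2)$.

\begin{lemma}\label{L-words}
  The order $\cK$ is word automatic, and a word automatic presentation
  of $\cK_m$ can be computed from~$m$.
\end{lemma}

\begin{proof}
  Write the summation indices of $\cP_{M,C}$ and $\cO_{M,C}$ as
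  $i=qM+r$ and $j=eM+t$ with $0\le r,t<M$. Let
  $\bar r,\bar t\in\{0,\dots,B-1\}^d$ be the digits of $r$ and $t$ in
  base~$B$, most significant first. The tuples
  $(\bar x,q,\bar r,e,\bar t)$ form a definable set~$I$, whose
  lexicographic order is that of the triples $(\bar x,i,j)$.

  Let $b=B/2$ if $x_0=m$, and $b=0$ otherwise (for $\cK$, always
  $b=0$). Since $i\equiv r\pmod M$, we may replace each summand
  $\cO_{M,C}(iF(\bar x)+bB^{d-1})$ by $\cO_{M,C}(rF(\bar x)+bB^{d-1})$.
  Hence our order is isomorphic to
  $\sum_{u\in I}(\underline{\lambda(u)}+\zeta)$, where
  \[
    \lambda=(eN+y)^2+2A^2N^2,\qquad N=M^2=B^{2d},\qquad
    y=tM+rF(\bar x)+bB^{d-1}\,.
  \]
  Here $y$ is a polynomial in $B,b,\bar x,\bar r,\bar t$, all of which
  lie between $0$ and~$B$. Its degree is at most $2d$, and
  $\|y\|\le A$. By Lemma~\ref{L-counting}, $AN+y$, $AN-y$, and
  $A^2N^2+y^2$ are counting functions. Therefore so is
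  \[
    \lambda=\bigl||e|-A\bigr|^2N^2
      +2|e|N\bigl(AN+\operatorname{sgn}(e)\,y\bigr)
      +\bigl(A^2N^2+y^2\bigr)\,.
  \]
  Now \eqref{eq:present} gives the presentation, effectively
  in~$m$.\qed
\end{proof}

\begin{theorem}\label{T-words}
  The set of word automatic presentations of the scattered linear order
  $\cK$ is $\Pi^0_1$-hard. In particular, isomorphism of scattered word
  automatic linear orders is undecidable.
\end{theorem}

\begin{proof}
  By Lemma~\ref{L-words}, it suffices to show that $\cK_m\cong\cK$ if
  and only if $m\in P$. If $m\in P$, then corresponding summands are
  isomorphic by Lemma~\ref{L-shift}.

  Conversely, an isomorphism $\cK_m\to\cK$ maps blocks onto blocks. It
  thus induces an automorphism of the lexicographic order on the
  triples $(\bar x,i,j)$. Identifying points at finite distance, twice
  in succession, turns this order into the well-order
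  $(\bN^{k+1};\le_\lex)$, whose only automorphism is the identity. So
  $\bar x$ is preserved, and corresponding summands of $\cK_m$ and
  $\cK$ are isomorphic. By Lemma~\ref{L-shift}, $F(\bar x)\neq0$
  whenever $x_0=m$, that is, $m\in P$.\qed
\end{proof}

\section{Open questions}

Isomorphism of scattered word automatic linear orders is
$\Pi^0_1$-hard by Theorem~\ref{T-words} and reduces to true arithmetic
by~\cite{KusLL11}. Its exact complexity remains to be determined. Our
reduction needs the predicate $\Pow$ to make $M$ a prime power, so it
does not apply to the linear orders definable in Presburger arithmetic,
which are described in~\cite{PakZ22}. Likewise, the proof of
Theorem~\ref{T-trees} depends on the delimiter~$\omega^*$ and does not
answer the question whether isomorphism of tree automatic ordinals is
decidable (see~\cite{JaiKSS18}).

\end{document}
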